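\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Eig}{Eig}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Orbits along consecutive primes in totally minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

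\begin{abstract}
Huang, Shao, Xu and Ye proved that a totally minimal system has a dense orbit along the primes. We prove that a generic point of such a system visits every nonempty open set along arbitrarily long strings of consecutive primes with bounded gaps, and has a dense orbit along the Chen primes. If the system has no nontrivial eigenvalue in a fixed countable set, then a generic point follows every finite itinerary along such strings. Under the same assumption, this holds for almost every point of a point-distal system, and for every point of an equicontinuous extension of a pro-nilsystem. In particular, for all but countably many $\alpha$, every minimal continuous Anzai skew product over the rotation by $\alpha$ has all its prime orbits dense. These results are unconditional.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Backgrounds and main results}
A \emph{system} $(X,T)$ consists of a compact metric space $X$ and a homeomorphism $T$ of $X$. It is \emph{minimal} when all its orbits are dense, and \emph{totally minimal} when all the powers $T^q$, $q\ge1$, are minimal. We write $\PP=\{p_1<p_2<\cdots\}$ for the primes. As in \cite{HSXY}, the system is called \emph{$\PP$-transitive} if $\{T^px:p\in\PP\}$ is dense for some $x$, and \emph{$\PP$-minimal} if this set is dense for all $x$.

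Irrational rotations are $\PP$-minimal by Vinogradov's estimate \cite{V}, and totally minimal nilsystems are $\PP$-minimal by the work of Green and Tao \cite{GT}. Kanigowski, Lema\'nczyk and Radziwi\l\l\ \cite{KLR} proved that prime orbits equidistribute in uniquely ergodic analytic skew products with zero-mean cocycle, and that equidistribution can fail for continuous cocycles. Pavlov's examples \cite{Pav} show that total minimality does not imply $\PP$-minimality.

Answering a question from \cite{GHSWY}, Huang, Shao, Xu and Ye \cite{HSXY} recently proved that total minimality implies $\PP$-transitivity. They also deduced from the Dickson--Hardy--Littlewood conjecture that totally minimal point-distal systems are $\PP$-minimal, and asked for an unconditional proof \cite[Conjecture 1]{HSXY}.

We study the joint position of an orbit at several consecutive primes. For periodic systems this goes back to Shiu's strings of congruent primes \cite{Shiu}. Banks, Freiberg and Turnage-Butterbaugh \cite{BFT} obtained such strings with bounded gaps from the Maynard--Tao theorem \cite{May}. Bounded clusters of primes have also been found in Bohr sets \cite{MS}, in nil-Bohr sets \cite{ST,BST}, and in sets defined by measurable recurrence \cite{Pan}.

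\begin{defn}
Let $U_1,\dots,U_m\subset X$ be nonempty open sets. A point $x$ \emph{realizes} $(U_1,\dots,U_m)$ if there are integers $h_1<\dots<h_m$ and infinitely many $n\in\N$ such that
\[
n+h_1,\dots,n+h_m\ \text{are consecutive primes}\quad\text{and}\quad T^{n+h_j}x\in U_j\quad(1\le j\le m).
\]
The point is \emph{$\PP$-universal} if it realizes every finite tuple of nonempty open sets.
\end{defn}

If $x$ is $\PP$-universal, then the points $(T^{p_{n+1}}x,\dots,T^{p_{n+m}}x)$, $n\in\N$, are dense in $X^m$ for every $m$. The main theorem of \cite{HSXY} is the case $m=1$ of part (1) of our first result. Recall that a \emph{Chen prime} is a prime $p$ such that $p+2$ has at most two prime factors.

\begin{thma}\label{A}
There are integers $k(m)$, $m\in\N$, with the following property. Every totally minimal system $(X,T)$ has a dense $G_\delta$ subset $\Omega$ such that for each $x\in\Omega$:
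\begin{enumerate}
\item For every $m$ and all nonempty open sets $U_1,\dots,U_{k(m)}$, the point $x$ realizes $(U_{i_1},\dots,U_{i_m})$ for some $i_1<\dots<i_m$. In particular, $x$ realizes $(U,\dots,U)$ for every nonempty open $U$ and every length.
\item The orbit of $x$ along the Chen primes is dense.
\end{enumerate}
If $(X,T)$ is also point-distal, then $\mu(\Omega)=1$ for every invariant probability measure $\mu$.
\end{thma}

The last assertion is false without point-distality, even for $m=1$ (Proposition \ref{example}).

Our second result gives all itineraries, apart from a countable set of possible spectral obstructions. Let $\T=\mathbb R/\Z$. We call $\theta\in\T$ an \emph{eigenvalue} if $f\circ T=f+\theta$ for some continuous $f:X\to\T$. A system \emph{avoids} a set $\E\subset\T$ if it has no nonzero eigenvalue in $\E$.

\begin{thma}\label{B}
There is a countable set $\E\subset\T$ such that the following hold for every totally minimal system $(X,T)$ avoiding $\E$.
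\begin{enumerate}
\item The $\PP$-universal points form a residual set.
\item If $(X,T)$ is point-distal, then almost every point is $\PP$-universal, for every invariant probability measure.
\item If $(X,T)$ is an equicontinuous extension of a pro-nilsystem, then every point is $\PP$-universal. In particular, $(X,T)$ is $\PP$-minimal.
\end{enumerate}
\end{thma}

The set $\E$ does not depend on the system. Part (1) applies to all minimal weakly mixing systems, since they have no nonzero eigenvalue. Part (3) shows that for all but countably many $\alpha$, the vectors $(p_{n+1}\alpha,\dots,p_{n+m}\alpha)$ are dense in $\T^m$ for every $m$. It also proves \cite[Conjecture 1]{HSXY} for a class of extensions with no regularity beyond continuity.

\begin{cor}\label{anzai}
For all but countably many $\alpha\in\T$ the following holds. If $f:\T\to\T$ is continuous and $T(x,y)=(x+\alpha,y+f(x))$ is minimal on $\T^2$, then every point has a dense orbit along the primes.
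\end{cor}

We do not prove \cite[Conjecture 1]{HSXY} in full: for general point-distal systems we reach almost every point. Also, our proof does not identify $\E$. Under the Dickson--Hardy--Littlewood conjecture, part (1) of Theorem \ref{B} needs no exceptional set (Proposition \ref{cond}).

\begin{ques}
Can Theorem \ref{B} be proved unconditionally with $\E=\emptyset$?
\end{ques}

\subsection{Ideas of the proofs}
The arithmetic input is a theorem of Bienvenu, Shao and Ter\"av\"ainen \cite{BST}. A qualitative consequence of it appears in \cite{HSXY}. We use that its lower bound has the same order as the sieve upper bound. This forces the sets of times we consider to contain translates of a positive proportion of all $k$-tuples.

On the dynamical side, a Steinhaus-type argument shows that almost every $k$-tuple allowed by the maximal equicontinuous factor is a tuple of hitting times. We combine these facts with the device, taken from \cite[Section 4]{HSXY}, of covering a fibre by translates of an open set. This proves the generic part of Theorem \ref{A} without the structure theorem for minimal systems. For the almost everywhere part we use the covering lemma of \cite{HSXY}, with an $L^2$ estimate in place of the Dickson--Hardy--Littlewood conjecture.

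The sieve does not tell us which $m$ entries of a $k$-tuple are prime. If each choice of $m$ entries failed in some system, and these systems had independent eigenvalues, then all choices would fail at once in their product. This observation produces the countable set $\E$. Finally, in an equicontinuous extension a single prime pattern can serve a whole fibre, which leads to the statement for every point.

\section{Preliminaries}
We write $T$ for the transformation and $d$ for the metric of any system, and $\N=\{1,2,\dots\}$. Densities in $\Z^k$ are taken along the cubes $[-N,N]^k$. A finite set of integers is identified with the increasing tuple of its elements.

\subsection{Basics on topological dynamics}
For a minimal system $X$, let $\pi:X\to X_{eq}$ be the maximal equicontinuous factor. It is a rotation by an element $\alpha$ of a compact abelian group, which we equip with an invariant metric. The image under $\pi$ of a nonempty open set has nonempty interior. The eigenvalues of $X$ form a countable group $\Eig(X)$, which is torsion-free exactly when $X$ is totally minimal.

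A point $x$ is \emph{distal} if $\inf_n d(T^nx,T^ny)>0$ for all $y\ne x$. A minimal system is \emph{point-distal} if it has a distal point, and a system is \emph{distal} if all its points are distal. Products of distal systems are distal, and orbit closures in distal systems are minimal.

A factor map $\tau:X\to Y$ is an \emph{equicontinuous extension} if for each $\eps>0$ there is $\delta>0$ such that $\tau(x)=\tau(x')$ and $d(x,x')<\delta$ imply $d(T^nx,T^nx')<\eps$ for all $n\in\Z$. In this case $X$ is distal whenever $Y$ is.

A \emph{nilsystem} is a translation on a compact nilmanifold $G/\Gamma$. A minimal nilsystem is uniquely ergodic, and embeds in a nilsystem whose group $G$ is connected and simply connected \cite{Lei}. A \emph{pro-nilsystem} is an inverse limit of a sequence of minimal nilsystems. Pro-nilsystems are distal, and they include all minimal rotations.

For $A\subset\Z$, let $\Tr_A(X)$ be the set of $x\in X$ such that, for each nonempty open $U$, we have $T^ax\in U$ for infinitely many $a\in A\cap\N$. This is a $G_\delta$ set.

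Two minimal point-distal systems with no common nonzero eigenvalue have a minimal product; see \cite{EGS}, or \cite{XY} for a stronger statement. We use this as follows.

\begin{lem}\label{select}
Let $\mathcal C_1,\dots,\mathcal C_r$ be classes of totally minimal point-distal systems. Suppose that for every countable subset of $\T$, each $\mathcal C_i$ contains a system avoiding it. Then there are $Y_i\in\mathcal C_i$ such that $Y_1\times\dots\times Y_r$ is totally minimal and point-distal.
\end{lem}
\begin{proof}
If $Y$ is totally minimal, then $\Eig(Y,T^q)=q\Eig(Y)$. Indeed, if $f\circ T^q-f$ is constant, then $f\circ T-f$ is $T^q$-invariant and hence constant.

Suppose that $Y=Y_1\times\dots\times Y_i$ is totally minimal and point-distal. Choose $Y_{i+1}\in\mathcal C_{i+1}$ avoiding the countable set $\{\theta:q\theta\in\Eig(Y)\text{ for some }q\in\N\}$. For every $q$, the systems $(Y,T^q)$ and $(Y_{i+1},T^q)$ have no common nonzero eigenvalue, so their product is minimal. A pair of distal points is a distal point of the product. The lemma follows by induction.
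\end{proof}

The next lemma is proved in Appendix \ref{app}. See \cite{GHSWY,GKLMRR} for related comparisons of one-parameter return times with those of a factor.

\begin{lem}\label{hit}
Let $M$ and $X$ be minimal systems and let $\sigma_1,\dots,\sigma_k:M\to X$ be factor maps. Let $V\subset M$ and $U_1,\dots,U_k\subset X$ be nonempty open sets. Let $K_1,\dots,K_k\subset X_{eq}$ be compact sets with $\pi\sigma_j(V)+K_j\subset\pi(U_j)$ for all $j$. Then
\[
\Big\{(h_1,\dots,h_k)\in\Z^k:\ h_j\alpha\in K_j\text{ for all }j,\quad V\cap\bigcap_{j=1}^kT^{-h_j}\sigma_j^{-1}U_j=\emptyset\Big\}
\]
has density zero.
\end{lem}

\subsection{Admissible tuples}
A finite set $H\subset\Z$ is \emph{admissible} if it misses a residue class modulo each prime. For example, any $k$ multiples of $k!$ form an admissible set. The Dickson--Hardy--Littlewood conjecture asserts that for admissible $H$ there are infinitely many $n$ with $n+H\subset\PP$.

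For $H=\{h_1<\dots<h_k\}$ and $I\subset\{1,\dots,k\}$, put $H_I=\{h_i:i\in I\}$. Define
\[
C(H)=\{n\in\N:n+h_1,\dots,n+h_k\text{ are consecutive primes}\},\qquad C_m(H)=\bigcup_{|I|=m}C(H_I).
\]
To make primes consecutive we use a form of the congruence argument of \cite{BFT}.

\begin{lem}\label{star}
Let $H=\{h_1<\dots<h_k\}$ be admissible. There are a finite admissible set $H^*\supset H$ and $L\in\N$ with the following property. If $n$ is large and no element of $n+H^*$ has a prime factor at most $L$, then every prime in $[n+h_1,n+h_k]$ belongs to $n+H$.
\end{lem}
\begin{proof}
Choose distinct primes $\ell_t>h_k-h_1$, indexed by the integers $t\in[h_1,h_k]\setminus H$, and let $L=k+\sum_t\ell_t$. For each $t$ and each class $c\not\equiv t\pmod{\ell_t}$, add to $H$ an integer congruent to $c$ modulo $\ell_t$ and to $h_1$ modulo all other primes up to $L$.

The resulting set $H^*$ has at most $L$ elements. Modulo $\ell_t$ it misses exactly the class of $t$. Modulo any other prime up to $L$ it occupies the same classes as $H$. So it is admissible. If $\ell_t$ divides no element of $n+H^*$, then $\ell_t\mid n+t$. Hence $n+t$ is composite for large $n$.
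\end{proof}

\begin{lem}[{\cite[Lemma 3.6]{HSXY}}]\label{AFC}
Let $X$ be totally minimal and point-distal, let $U\subset X$ be nonempty and open, and let $H$ be a nonempty admissible set. Then $X=\bigcup_{f\in F}T^{-f}U$ for some finite $F\subset\Z$ such that $H+F$ is admissible.
\end{lem}

We state only the part of \cite[Propositions 5.1 and 5.2]{BST} that we need. It fixes the numbers $k(m)$ for the rest of the paper.

\begin{thm}[Bienvenu--Shao--Ter\"av\"ainen]\label{BST}
For each $m\in\N$ there are $k=k(m)$ and $\eta>0$ such that the following holds. Let $G/\Gamma$ be a nilmanifold with $G$ connected and simply connected, let $\psi:G/\Gamma\to[0,1]$ be Lipschitz, and let $\eps>0$. Let $w$ be large enough in terms of these data, and put $W=\prod_{p\le w}p$. Suppose that $g\in G$ and $u\in G/\Gamma$ satisfy
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\psi(g^nu)>\eps.
\]
\begin{enumerate}
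\item Let $b_1,\dots,b_k$ be distinct integers coprime to $W$. For large $N$ there are $\gg N/(\log N)^k$ integers $n\in[1,N]$ with $\psi(g^nu)>0$ such that at least $m$ of the numbers $Wn+b_i$ are prime and none has a prime factor at most $N^\eta$.
\item Let $1\le b\le W$, with $b$ and $b+2$ coprime to $W$. For large $N$ there are $\gg N/(\log N)^2$ integers $n\in[1,N]$ with $\psi(g^nu)>0$ such that $Wn+b$ is a Chen prime and $(Wn+b)(Wn+b+2)$ has no prime factor at most $N^{1/20}$.
\end{enumerate}
The implied constants do not depend on $N$.
\end{thm}

\subsection{Sieve-dense sets}
For a nonempty finite $H\subset\Z$ and $0<\eta<1$, let $S_{H,\eta}(N)$ be the set of integers $n\in[1,N]$ such that no element of $n+H$ has a prime factor at most $N^\eta$.

\begin{defn}
A set $A\subset\Z$ is \emph{sieve-dense} if for some $H$ and $\eta$,
\[
\limsup_{N\to\infty}\frac{(\log N)^{|H|}}{N}\,|A\cap S_{H,\eta}(N)|>0.
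\]
The set $A$ \emph{fills} a system $Y$ if $\{n\in A:T^ny\in U\}$ is sieve-dense for every $y\in Y$ and every nonempty open $U\subset Y$.
\end{defn}

A sieve-dense set remains sieve-dense after a translation, or after removing its elements below a given bound. If a finite union of sets is sieve-dense, then so is one of the sets.

\begin{lem}\label{sieve}
Let $A$ be sieve-dense.
\begin{enumerate}
\item For every $k$, the set $D_k(A)=\{(a_1-a_0,\dots,a_k-a_0):a_0,\dots,a_k\in A\}$ has positive upper density in $\Z^k$.
\item Let $f$ be an $L^2$ function on an invertible measure-preserving system, orthogonal to all eigenfunctions, and let $\eps>0$. Then some nonempty finite $A'\subset A$ satisfies
\[
\Big\|\frac1{|A'|}\sum_{a\in A'}f\circ T^{-a}\Big\|_2<\eps.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Take $H,\eta$ from the definition, and put $s=|H|$ and $A_N=A\cap S_{H,\eta}(N)$. Restrict $N$ to an infinite set on which $|A_N|\gg N/(\log N)^s$. Let $r_N(t)=|A_N\cap(A_N-t)|$, which vanishes for $|t|\ge N$. We first show that for every $\ell\in\N$,
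\begin{equation}\label{energy}
\sum_t r_N(t)^\ell\ll_\ell\frac{N^{\ell+1}}{(\log N)^{2s\ell}}\ll_\ell |A_N|^{2\ell}N^{1-\ell}.
\end{equation}

We use the standard upper bound sieve \cite[Theorem 2.2]{HR}: if $\omega(p)\le2s$ residue classes are removed for each prime $p\le N^\eta$, then $\ll_{s,\eta}N\prod_{p\le N^\eta}(1-\omega(p)/p)$ integers in $[1,N]$ remain. The integers counted by $r_N(t)$ avoid the classes of $-(H\cup(H+t))$. There are $2s$ such classes unless $p$ divides a nonzero element of $H-H$, or divides $t+u$ for some $u\in H-H$. By Mertens' theorem, for $t\notin H-H$,
\[
r_N(t)\ll\frac{N}{(\log N)^{2s}}\prod_{u\in H-H}\Big(\frac{|t+u|}{\varphi(|t+u|)}\Big)^{2s}.
\]
Every fixed power of $n/\varphi(n)$ is bounded on average, so H\"older's inequality gives the required bound for these $t$. The finitely many $t\in H-H$ contribute $O(N^\ell)$. This proves \eqref{energy}.

The number of pairs of tuples in $A_N^{k+1}$ which are translates of each other is $\sum_tr_N(t)^{k+1}$; this is the higher energy studied in \cite{SS}. By the Cauchy--Schwarz inequality,
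\[
|D_k(A_N)|\ge |A_N|^{2k+2}\Big/\sum_tr_N(t)^{k+1}\gg N^k,
\]
which proves (1). For (2), the case $\ell=2$ of \eqref{energy} gives
\[
\Big\|\frac1{|A_N|}\sum_{a\in A_N}f\circ T^{-a}\Big\|_2^2
\le\sum_t\frac{r_N(t)}{|A_N|^2}|\langle f\circ T^t,f\rangle|
\ll\Big(\frac1N\sum_{|t|\le N}|\langle f\circ T^t,f\rangle|^2\Big)^{1/2}.
\]
The right side tends to $0$ by Wiener's lemma.
\end{proof}

\section{A conditional result}
We first record what one should expect. The proof adapts \cite[Theorem 3.4]{HSXY}, and the result is not used later.

\begin{prop}\label{cond}
Under the Dickson--Hardy--Littlewood conjecture, the $\PP$-universal points are residual in every totally minimal system.
\end{prop}
\begin{proof}
Fix nonempty open sets $U_1,\dots,U_m$. By total minimality there is $H=\{h_1<\dots<h_m\}\subset m!\N$ such that $U=\bigcap_jT^{-h_j}U_j$ is nonempty. By Baire's theorem and second countability, it suffices to show that each nonempty open $V$ meets $T^{-a}U$ for arbitrarily large $a\in C(H)$.

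Write $X=\bigcup_{i=1}^rT^{-i}V$, take $H^*$ from Lemma \ref{star}, and fix $y\in X$. Choose positive multiples $f_1,\dots,f_r$ of $(r|H^*|)!$ with $T^{f_i+i}y\in U$. The set $H^*+\{f_1,\dots,f_r\}$ is admissible. Hence there are arbitrarily large $n$ with $n+f_i\in C(H)$ for all $i$. Choose $i$ such that $x=T^{i-n}y\in V$. Then $T^{n+f_i}x\in U$.
\end{proof}

\section{Unconditional results for all totally minimal systems}
In this section we prove Theorem \ref{A}. Let $\mathcal A$ be the countable family consisting of the set of Chen primes and all the sets $C_m(H)$, where $m\in\N$ and $H$ is admissible with $|H|=k(m)$. We treat nilsystems first, then general totally minimal systems, and then invariant measures on point-distal systems.

\subsection{Nilsystems}
A \emph{Bohr set} here means a set $\mathcal B=\{n\in\Z:\|n\theta\|<\delta\}$, where $\theta\in\T^r$ and $\delta>0$.

\begin{lem}\label{nil}
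Let $A\in\mathcal A$.
\begin{enumerate}
\item $A$ fills every totally minimal pro-nilsystem.
\item There is a nonempty admissible set $H^*$ with the following property. For every Bohr set $\mathcal B$ there is $W\in\N$ such that $A\cap(b+\mathcal B)$ is sieve-dense whenever all elements of $b+H^*$ are coprime to $W$.
\end{enumerate}
\end{lem}
\begin{proof}
For $A=C_m(H)$ take $H^*$ and $L$ from Lemma \ref{star}. For the Chen primes put $H=H^*=\{0,2\}$ and $L=2$. Given $G/\Gamma$, $\psi$ and $\eps$, choose $W$ as in Theorem \ref{BST}, with $w\ge L$.

\smallskip
\noindent\textbf{Claim.} Let $a\in G$ and $y\in G/\Gamma$. Suppose that all elements of $b+H^*$ are coprime to $W$, and that $\liminf_N\frac1N\sum_{n=1}^N\psi(a^{Wn+b}y)>\eps$. Then $\{n\in A:\psi(a^ny)>0\}$ is sieve-dense.

\smallskip
To see this, we may assume $1\le b\le W$. Apply Theorem \ref{BST} with $g=a^W$, $u=a^by$ and, in the case of $C_m(H)$, with $b_i=b+h_i$. Apart from a bounded number of them, the resulting integers $Wn+b$ lie in $A$; for $C_m(H)$ this uses Lemma \ref{star}. For large $N$ they also lie in $S_{H,\eta'}(2WN)$, with a fixed small $\eta'>0$. This proves the Claim.

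(1) It suffices to treat a totally minimal nilsystem $Y$, since every nonempty open set in an inverse limit contains the preimage of a nonempty open set at some finite stage. Embed $Y$ in $G/\Gamma$ with $G$ connected and simply connected. Given a nonempty open $U\subset Y$, choose $\psi$ vanishing on $Y\setminus U$ but not on all of $Y$. Let $2\eps$ be its integral against the invariant measure of $Y$. Since $(Y,T^W)$ is uniquely ergodic, the averages in the Claim tend to $2\eps$ for all $y\in Y$ and all $b$. A suitable $b$ exists because $H^*$ is admissible.

(2) Let $\mathcal B$ be given by $\theta\in\T^r$ and $\delta$. Choose $\psi$ on $\T^r$ equal to $1$ on the ball $B(0,\delta/2)$ and to $0$ outside $B(0,\delta)$. Let $2\eps$ be the Haar measure of $B(0,\delta/4)$. By averaging over translates, the Haar measure of any closed subgroup gives mass at least $2\eps$ to some ball of radius $\delta/4$, and hence to $B(0,\delta/2)$. So the averages of $\psi(Wn\theta)$ have limit at least $2\eps$, whatever $W$ is. Apply the Claim to the rotation by $\theta$, with $y=-b\theta$.
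\end{proof}

\subsection{Lifting from the maximal equicontinuous factor}

\begin{thm}\label{lift}
Let $X$ be minimal and let $A\subset\Z$ fill $X_{eq}$. Then $\Tr_A(X)$ is a dense $G_\delta$ set.
\end{thm}
\begin{proof}
The hypothesis survives the removal of all elements of $A$ below a given bound. By Baire's theorem it is therefore enough to find, for nonempty open $U,V\subset X$, some $a\in A$ with $U\cap T^{-a}V\ne\emptyset$.

After shrinking $U$, there is $\xi\in X_{eq}$ with $\pi(U)+\xi\subset\operatorname{int}\pi(V)$. Cover $\pi^{-1}(0)$ by sets $T^{-n_0}U,\dots,T^{-n_k}U$, each of which meets $\pi^{-1}(0)$. We allow repetitions, so that $k\ge1$. Put $V_i=T^{-n_i}V$. Since $n_i\alpha\in\pi(U)$, the point $\xi$ is interior to each $\pi(V_i)$. Choose $\delta>0$ such that
\[
B(\xi,3\delta)\subset\bigcap_{i=0}^k\pi(V_i)\qquad\text{and}\qquad\pi^{-1}B(0,2\delta)\subset\bigcup_{i=0}^kT^{-n_i}U.
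\]

Let $V'=V_0\cap\pi^{-1}B(\xi,\delta)$ and let $K$ be the closed ball of radius $2\delta$ about $0$. Then $V'$ is nonempty and $\pi(V')+K\subset\pi(V_j)$ for all $j$. The set $A'=\{a\in A:a\alpha\in B(\xi,\delta)\}$ is sieve-dense. By Lemma \ref{sieve}(1), $D_k(A')$ has positive upper density, and each of its elements satisfies $h_j\alpha\in K$ for all $j$.

Apply Lemma \ref{hit} with $M=X$ and $\sigma_j=\mathrm{id}$. We obtain $a_0,\dots,a_k\in A'$ and $x\in V'$ with $T^{a_j-a_0}x\in V_j$ for $1\le j\le k$. Put $y=T^{-a_0}x$. Then $T^{a_i+n_i}y\in V$ for $0\le i\le k$, and $\pi(y)\in B(0,2\delta)$. So $T^{n_i}y\in U$ for some $i$, and this point lies in $U\cap T^{-a_i}V$.
\end{proof}

\subsection{Point-distal systems}

\begin{thm}\label{ae}
Let $X$ be totally minimal and point-distal, and let $A\in\mathcal A$. Then $\Tr_A(X)$ has full measure for every invariant probability measure.
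\end{thm}
\begin{proof}
Fix a nonempty open $U$, an integer $n_0$ and an ergodic measure $\mu$. It suffices to prove that
\[
B=\{x:T^ax\notin U\text{ for all }a\in A\text{ with }a\ge n_0\}
\]
is $\mu$-null. Suppose that $\mu(B)>0$.

Take $H^*$ from Lemma \ref{nil}(2). By Lemma \ref{AFC} there is a finite $F$ such that $H^*+F$ is admissible and $X=\bigcup_{f\in F}T^{-f}U$. Put $r=|F|$ and $\eps=\mu(B)^r/(3r)$. Let $g$ be the conditional expectation of $1_B$ on the Kronecker factor. Then $0\le g\le1$ and $\int g^r\,d\mu\ge\mu(B)^r$. Approximating $g$ by a finite sum of eigenfunctions, we find a Bohr set $\mathcal B$ with $\|g\circ T^{-n}-g\|_2<\eps$ for all $n\in\mathcal B$.

Take $W$ from Lemma \ref{nil}(2), and choose $b$ such that all elements of $b+F+H^*$ are coprime to $W$. For every $f\in F$, the set
\[
A_f=\{n\in\mathcal B:n+b+f\in A,\ n+b+f\ge n_0\}
\]
is then sieve-dense. Apply Lemma \ref{sieve}(2) to $1_B-g$. It gives an average $u_f$ of finitely many functions $1_B\circ T^{-n}$, $n\in A_f$, such that $\|u_f-g\|_2<2\eps$. Therefore
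\[
\int\prod_{f\in F}u_f\,d\mu\ge\int g^r\,d\mu-2r\eps>0.
\]
So there are $y\in X$ and $n_f\in A_f$ with $T^{-n_f}y\in B$ for all $f\in F$. By the definition of $B$, we get $T^{b+f}y\notin U$ for all $f\in F$. This contradicts the choice of $F$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
\begin{proof}[Proof of Theorem \ref{A}]
Let $\Omega=\bigcap_{A\in\mathcal A}\Tr_A(X)$. It is a dense $G_\delta$ set by Lemma \ref{nil}(1) and Theorem \ref{lift}. In the point-distal case it has full measure by Theorem \ref{ae}. Assertion (2) is immediate.

For (1), let $k=k(m)$. Since $T^{k!}$ is minimal, there is $H=\{h_1<\dots<h_k\}\subset k!\N$ such that $U=\bigcap_iT^{-h_i}U_i$ is nonempty. If $x\in\Omega$, then $T^nx\in U$ for infinitely many $n\in C_m(H)$. Infinitely many of these $n$ lie in one set $C(H_I)$, so $x$ realizes $(U_i)_{i\in I}$.
\end{proof}

The last assertion of Theorem \ref{A} does not extend to all totally minimal systems. We use the following result of \cite{KLMPR}. If $S\subset\N$ is not piecewise syndetic, then every bounded function on $S$ has the form $n\mapsto f(T^nx)$, with $(X,T)$ totally minimal and $f$ continuous. Passing to the natural extension makes $T$ invertible.

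\begin{prop}\label{example}
There is a totally minimal system with an ergodic measure for which almost no point has a dense orbit along the primes.
\end{prop}
\begin{proof}
For $j\in\N$ choose a primorial $Q_j$ so large that the primes occupy at most $Q_j/(j2^{j+1})$ classes modulo $Q_j$. Choose $t_j$ uniformly at random modulo $Q_j$, and put
\[
I_j=t_j+\{1,\dots,j\}+Q_j\Z,\qquad D=\N\setminus\bigcup_j(I_j-\PP).
\]
Each $n\in\N$ lies in $D$ with probability at least $1/2$. By Fatou's lemma we can fix the $t_j$ so that $D$ has positive upper density. The set $D+\PP$ misses every $I_j$, so $\{1\}\cup(D+\PP)$ is not piecewise syndetic. Hence there are a totally minimal system, a point $x$ and a continuous $f$ with $f(Tx)=1$ and $f(T^nx)=0$ for $n\in D+\PP$.

The closed set $B=\{y:f(T^py)=0\text{ for all }p\in\PP\}$ contains $T^nx$ for all $n\in D$. So it has positive measure for some invariant measure, and hence for some ergodic one. The points with non-dense prime orbit form an invariant set containing $B$, which therefore has full measure.
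\end{proof}

\section{Systems avoiding a countable set of eigenvalues}
In this section we prove Theorem \ref{B} and Corollary \ref{anzai}. When $m$ is fixed, we write $k=k(m)$ and let $I$ range over the $m$-element subsets of $\{1,\dots,k\}$.

\subsection{The exceptional set}
Let $\HH_m\subset\Z^m$ be the set of increasing tuples $H$ with the following property: there is a countable set $\E(H)\subset\T$ such that $C(H)$ fills every totally minimal pro-nilsystem avoiding $\E(H)$.

\begin{lem}\label{sub}
If $H$ is admissible and $|H|=k$, then $H_I\in\HH_m$ for some $I$.
\end{lem}
\begin{proof}
Suppose not. Let $\mathcal C_I$ be the class of totally minimal pro-nilsystems not filled by $C(H_I)$. These classes satisfy the hypothesis of Lemma \ref{select}, so there are $Y_I\in\mathcal C_I$ with totally minimal product. Choose $y_I\in Y_I$ and nonempty open $U_I\subset Y_I$ such that
\[
A_I=\{n\in C(H_I):T^ny_I\in U_I\}
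\]
is not sieve-dense. The product is a pro-nilsystem. By Lemma \ref{nil}(1), the set $\{n\in C_m(H):T^ny_I\in U_I\text{ for all }I\}$ is sieve-dense. But it is contained in $\bigcup_IA_I$, a contradiction.
\end{proof}

\begin{lem}\label{phases}
For each $m$ there is a countable set $\E_m\subset\T$ with the following property. If $(Z,\alpha)$ is a totally minimal rotation avoiding $\E_m$ and $O_1,\dots,O_m\subset Z$ are nonempty and open, then
\[
\{(h_1,\dots,h_m)\in\HH_m:h_j\alpha\in O_j\text{ for all }j\}
\]
has positive upper density.
\end{lem}
\begin{proof}
Otherwise Lemma \ref{select} gives rotations $(Z_I,\alpha_I)$ with totally minimal product, and nonempty open sets $O_{I,j}\subset Z_I$, such that each set
\[
R_I=\{(h_1,\dots,h_m)\in\HH_m:h_j\alpha_I\in O_{I,j}\text{ for all }j\}
\]
has density zero. For $1\le i\le k$, let $B_i$ be the set of $h\in k!\Z$ such that $h\alpha_I\in O_{I,j}$ whenever $i$ is the $j$th element of $I$. This imposes at most one condition on each $Z_I$. By total minimality of the product, $B_i$ is syndetic.

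The increasing tuples in $B_1\times\dots\times B_k$ thus have positive lower density in $\Z^k$. By Lemma \ref{sub}, each such tuple $H$ satisfies $H_I\in R_I$ for some $I$. But the tuples with this property form a set of density zero.
\end{proof}

\begin{lem}\label{aeuniv}
For each $m$ there is a countable set $\E_m'\subset\T$ with the following property. In a totally minimal point-distal system avoiding $\E_m'$, each $m$-tuple of nonempty open sets is realized by almost every point, for every invariant probability measure.
\end{lem}
\begin{proof}
Otherwise Lemma \ref{select} gives systems $X_I$ whose product is totally minimal and point-distal, together with invariant measures $\mu_I$ and tuples $(U_{I,1},\dots,U_{I,m})$, such that the Borel set $B_I$ of points not realizing this tuple has $\mu_I(B_I)>0$.

For $1\le i\le k$, let $U_i$ be the set of $(x_I)\in\prod_IX_I$ such that $x_I\in U_{I,j}$ whenever $i$ is the $j$th element of $I$. These sets are nonempty and open. Apply Theorem \ref{A} to the product system and the product measure. Some point $(x_I)\in\prod_IB_I$ realizes $(U_i)_{i\in J}$ for some $m$-element set $J$. Then $x_J$ realizes $(U_{J,1},\dots,U_{J,m})$, contrary to $x_J\in B_J$.
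\end{proof}

We now fix the countable set
\[
\E=\bigcup_{m\in\N}\Big(\E_m\cup\E_m'\cup\bigcup_{H\in\HH_m}\E(H)\Big).
\]
If a system is totally minimal and avoids $\E$, then the same holds for its factors.

\begin{lem}\label{pattern}
Let $X$ be totally minimal and avoid $\E$. Let $M$ be minimal, let $\sigma_1,\dots,\sigma_m:M\to X$ be factor maps, and let $U_1,\dots,U_m\subset X$ be nonempty and open. Then $\bigcap_jT^{-h_j}\sigma_j^{-1}U_j\ne\emptyset$ for some $(h_1,\dots,h_m)\in\HH_m$.
\end{lem}
\begin{proof}
Each $\pi(U_j)$ has nonempty interior. So there are a small nonempty open $V\subset M$ and closed balls $K_j\subset X_{eq}$ of positive radius with $\pi\sigma_j(V)+K_j\subset\pi(U_j)$. By Lemma \ref{phases}, the tuples in $\HH_m$ with $h_j\alpha\in K_j$ for all $j$ have positive upper density. By Lemma \ref{hit}, one of them gives a nonempty intersection.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
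\begin{proof}[Proof of Theorem \ref{B}]
(1) For every $m$ and $H\in\HH_m$, the set $C(H)$ fills $X_{eq}$. By Theorem \ref{lift}, the intersection of all these sets $\Tr_{C(H)}(X)$ is residual. Let $x$ belong to it, and let $U_1,\dots,U_m$ be nonempty and open. Lemma \ref{pattern}, with $M=X$ and $\sigma_j=\mathrm{id}$, gives $H\in\HH_m$ such that $U=\bigcap_jT^{-h_j}U_j$ is nonempty. Then $T^nx\in U$ for infinitely many $n\in C(H)$, so $x$ realizes $(U_1,\dots,U_m)$.

(2) Apply Lemma \ref{aeuniv} to all tuples from a countable base.

(3) Let $\tau:X\to Y$ be an equicontinuous extension of a pro-nilsystem, and let $U_1,\dots,U_m\subset X$ be nonempty and open. Choose points $u_j$ and $\eps>0$ with $B(u_j,2\eps)\subset U_j$. Let $\delta$ correspond to $\eps$ in the definition of an equicontinuous extension. Fix $y\in Y$, and choose $x_1,\dots,x_r\in\tau^{-1}(y)$ whose open $\delta$-balls cover this fibre.

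Since $X$ is distal, the orbit closure $M$ of $(x_1,\dots,x_r)$ in $X^r$ is minimal. Apply Lemma \ref{pattern} with the $rm$ indices $(i,j)$, ordered lexicographically. To the index $(i,j)$ we attach the $i$th coordinate map $M\to X$ and the set $B(u_j,\eps)$. We obtain $H=(h_{i,j})\in\HH_{rm}$ for which the corresponding open subset of $M$ is nonempty. It contains a point of the orbit of $(x_1,\dots,x_r)$, so for some $t\in\Z$,
\[
T^{t+h_{i,j}}x_i\in B(u_j,\eps)\qquad(1\le i\le r,\ 1\le j\le m).
\]

If $x'\in\tau^{-1}(y)$ and $d(x',x_i)<\delta$, then $T^{t+h_{i,j}}x'\in U_j$ for all $j$. Hence the open set
\[
V=\bigcup_{i=1}^r\bigcap_{j=1}^mT^{-h_{i,j}}U_j
\]
contains the whole fibre $\tau^{-1}(T^ty)$. Therefore $O=Y\setminus\tau(X\setminus V)$ is a nonempty open set with $\tau^{-1}(O)\subset V$.

Now let $x\in X$ be arbitrary. Since $C(H)$ fills $Y$, there are infinitely many $n\in C(H)$ with $T^n\tau(x)\in O$, and thus with $T^nx\in V$. For one value of $i$ and infinitely many of these $n$, we have $T^{n+h_{i,j}}x\in U_j$ for all $j$. The numbers $n+h_{i,1},\dots,n+h_{i,m}$ are consecutive primes. So $x$ realizes $(U_1,\dots,U_m)$.
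\end{proof}

\subsection{Continuous skew products}
\begin{proof}[Proof of Corollary \ref{anzai}]
Discard the countably many $\alpha$ such that $q\alpha\in\E\cup\{0\}$ for some integer $q\ne0$. The skew product is an equicontinuous extension of the rotation by $\alpha$. If its eigenvalue group is $\Z\alpha$, then it is totally minimal and avoids $\E$, so Theorem \ref{B}(3) applies.

Otherwise there is a continuous $\chi:\T^2\to\T$ with $\chi\circ T=\chi+\theta$ and $\theta\notin\Z\alpha$. For each $t\in\T$, the function $\chi(x,y+t)-\chi(x,y)$ is invariant, hence constant. Its value is a continuous homomorphism of $t$. It follows that
\[
\chi(x,y)=ax+\ell y+v(x)
\]
with $a,\ell\in\Z$ and $v:\T\to\mathbb R$ continuous. Here $\ell\ne0$, because $\theta\notin\Z\alpha$.

The continuous $\T$-valued function $c(x)=f(x)+(v(x+\alpha)-v(x))/\ell$ satisfies $\ell c(x)=\theta-a\alpha$, so it is constant. Thus $(x,y)\mapsto(x,y+v(x)/\ell)$ conjugates $T$ to a minimal rotation of $\T^2$. This rotation is $\PP$-minimal by Vinogradov's estimate \cite{V} and Weyl's criterion.
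\end{proof}

\appendix
\section{Multiple hitting times in minimal systems}\label{app}
Here we prove Lemma \ref{hit}. We start with a standard fact and include its short proof.

\begin{lem}\label{fibre}
Let $X$ be minimal, let $(G,\beta)$ be a minimal rotation on a compact metrizable abelian group, and let $\phi:G\to X_{eq}$ be a factor map. Then $R=\{(x,z)\in X\times G:\pi(x)=\phi(z)\}$ is minimal.
\end{lem}
\begin{proof}
Let $R'\subset R$ be a minimal subset. It projects onto both $X$ and $G$. Its translates in the second coordinate are minimal, so any two are equal or disjoint. Hence each fibre $R'_x$ is a coset of the closed subgroup $L$ of translations preserving $R'$.

The map $x\mapsto R'_x\in G/L$ has closed graph, so it is a factor map onto a rotation. Therefore $R'_x$ depends only on $\pi(x)$. Given $(x,z)\in R$, choose $x'$ with $(x',z)\in R'$. Then $\pi(x')=\phi(z)=\pi(x)$, and so $(x,z)\in R'$.
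\end{proof}

\begin{proof}[Proof of Lemma \ref{hit}]
Let $\mu$ be an ergodic measure on $M$; it has full support. Let $\kappa:M\to G$ be its Kronecker factor, a rotation by $\beta$ with Haar measure $dz$. There is a continuous homomorphism $\phi:G\to X_{eq}$ with $\phi(\beta)=\alpha$. By ergodicity, $\pi\sigma_j=\phi_j\kappa$ almost everywhere, where $\phi_j=\phi+c_j$ for a constant $c_j$.

Let $g_0,g_1,\dots,g_k:G\to[0,1]$ be the conditional expectations of $1_V,1_{U_1}\circ\sigma_1,\dots,1_{U_k}\circ\sigma_k$. Put $\Xi_j=\phi^{-1}(K_j)$ and $\Xi=\prod_j\Xi_j$. Define the continuous function
\[
\Phi(\xi_1,\dots,\xi_k)=\int_Gg_0(z)\prod_{j=1}^kg_j(z+\xi_j)\,dz.
\]
We first show that $\Phi>0$ almost everywhere on $\Xi$.

The image of $\mu$ under $(\sigma_j,\kappa)$ is an invariant measure on $\{(x,z):\pi(x)=\phi_j(z)\}$. By Lemma \ref{fibre} it has full support there. Evaluating it on $U_j\times Q$ gives
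\begin{equation}\label{pos}
\int_Qg_j\,dz>0\quad\text{for every nonempty open }Q\subset\phi_j^{-1}(\pi(U_j)).
\end{equation}
Let $B_0=\{g_0>0\}\cap\bigcap_j\phi_j^{-1}(\pi\sigma_j(V))$. This set has positive measure, because $\kappa(x)\in B_0$ for almost every $x\in V$. By hypothesis, $B_0+\Xi_j\subset\phi_j^{-1}(\pi(U_j))$.

\smallskip
\noindent\textbf{Claim.} If $B\subset B_0$ has positive measure, then $\int_Bg_j(z+\xi)\,dz>0$ for almost every $\xi\in\Xi_j$.

\smallskip
Suppose that the integral vanishes on a set $\Xi'\subset\Xi_j$ of positive measure. The convolution $u=1_B*1_{\Xi'}$ is continuous and nonzero, and $\int ug_j\,dz=0$. But $Q=\{u>0\}$ is a nonempty open subset of $B+\Xi'$. This contradicts \eqref{pos} and proves the Claim.

Apply the Claim successively for $j=1,\dots,k$, taking for $B$ the set of $z\in B_0$ with $g_i(z+\xi_i)>0$ for all $1\le i<j$. By Fubini's theorem, $\Phi>0$ almost everywhere on $\Xi$.

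Next, $f_j=1_{U_j}\circ\sigma_j-g_j\circ\kappa$ is orthogonal to all eigenfunctions. Hence, uniformly over $\|F\|_2\le1$,
\[
\frac1{2N+1}\sum_{|h|\le N}|\langle f_j\circ T^h,F\rangle|^2
\le\Big\|\frac1{2N+1}\sum_{|h|\le N}(f_j\circ T^h)\otimes(f_j\circ T^h)\Big\|_{L^2(\mu\times\mu)}\longrightarrow0.
\]
Replace the functions $1_{U_j}\circ\sigma_j$ by $g_j\circ\kappa$ one at a time, averaging first over $h_j$. We find that
\[
\Big|\mu\Big(V\cap\bigcap_{j=1}^kT^{-h_j}\sigma_j^{-1}U_j\Big)-\Phi(h_1\beta,\dots,h_k\beta)\Big|
\]
has average tending to $0$ over $[-N,N]^k$.

Fix $\eps>0$. Apart from a set of density zero, every tuple in the set of Lemma \ref{hit} therefore satisfies
\[
(h_1\beta,\dots,h_k\beta)\in\{\xi\in\Xi:\Phi(\xi)\le\eps\}.
\]
The set on the right is closed. By equidistribution, the upper density of these tuples is at most its Haar measure. Since $\Phi>0$ almost everywhere on $\Xi$, this measure tends to $0$ with $\eps$.
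\end{proof}

\end{document}
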